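\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\GL}{GL}

\title[Toric Poisson structures]{A local characterization of toric Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a projective Poisson manifold of dimension at least three is toric as soon as its Poisson structure, of any rank, has one zero with very general diagonal quadratic part. For invertible diagonal quadratic parts we determine exactly when this conclusion holds.
\end{abstract}

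\maketitle

\tableofcontents

\section{Introduction}

\subsection{Toric Poisson structures}
Let $\lambda=(\lambda_{ij})$ be a skew-symmetric complex matrix of size $n\ge2$. The bivector field
\[
\Pi_\lambda=\sum_{i<j}\lambda_{ij}\,x_ix_j\frac{\partial}{\partial x_i}\wedge\frac{\partial}{\partial x_j}
\]
is Poisson and invariant under $(\C^*)^n$, so it extends to every toric manifold of dimension $n$. The Poisson manifolds obtained in this way are called {\bf toric}. On $\PP^n$ one gets the diagonal Poisson structures.

Lima and Pereira \cite{LP} showed that a generically symplectic Poisson structure on a Fano manifold of Picard number one and dimension at least four is diagonal if its degeneracy divisor has simple normal crossings. They also showed that general diagonal structures remain diagonal under deformation. Okumura carried their classification over to products of such Fano manifolds and to blow-ups of projective spaces along linear subspaces \cite{Ok1,Ok2}. Ran extended the stability statement to general log symplectic toric structures \cite{Ran}, and Matviichuk, Pym and Schedler described the deformations of special ones \cite{MPS}. All these results start from a global hypothesis on the Poisson structure. We show that, in general, its $2$-jet at a single point is enough.

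\subsection{Diagonal singularities}
A point $p$ is a {\bf diagonal singularity of type $\lambda$} of a Poisson structure $\Pi$ if, in some coordinates centered at $p$, the coefficients of $\Pi-\Pi_\lambda$ vanish to order three. All manifolds below are connected.

\begin{THM}\label{TA}
Let $(X,\Pi)$ be a projective Poisson manifold of dimension $n\ge3$. Suppose that $\Pi$ has a diagonal singularity of type $\lambda$, where the numbers $\lambda_{ij}$, $i<j$, are linearly independent over $\Q$. Then $(X,\Pi)$ is toric.
\end{THM}

Nothing is assumed on the anti-canonical bundle, the Picard group, the automorphisms of $X$, or the other singularities of $\Pi$. The conclusion is biregular. For instance, if $X$ has Picard number one, then $X=\PP^n$ and $\Pi$ is diagonal.

The hypothesis holds for a very general matrix of any given positive rank, so it covers Poisson structures with no degeneracy divisor at all. It also involves no Diophantine condition, in contrast with the local convergence theorems for normal forms \cite{Loh}. Dimension two must be excluded, as a nodal cubic in $\PP^2$ shows.

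\subsection{Resonances}
We say that $\lambda$ is {\bf resonant} if it maps some non-zero integer vector to a complex multiple (possibly zero) of an integer vector. Equivalently, the Hamiltonian flow of some non-constant Laurent monomial has algebraic orbits. Resonant matrices form a countable union of linear subspaces of codimension $n-2$. In the generically symplectic case they are the only exceptions.

\begin{THM}\label{TB}
Suppose that $\lambda$ is invertible, or that $n=3$. The following are equivalent.
\begin{enumerate}
\item Every projective Poisson manifold with a diagonal singularity of type $\lambda$ is toric.
\item The matrix $\lambda$ is not resonant.
\end{enumerate}
\end{THM}

We prove that (1) implies (2) for every $\lambda$. The converse remains open when $n\ge4$, $\lambda$ is degenerate, and its entries satisfy a rational relation. In that case we obtain it only in the presence of an invariant anti-canonical section, see Theorem \ref{T:main}. The characterization in \cite{LP} allows resonances, and so is not a special case of ours.

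The proof propagates the singularity. Each coordinate axis at $p$ closes up to a rational curve whose other end is again a diagonal singularity. This produces a finite graph in $X$ with an invariant algebraic divisor along it, and we show by induction on dimension that the strata of this divisor are toric.

\section{Diagonal singularities}

This section collects the local facts about non-resonant singularities and the results from birational geometry that we use.

\subsection{Basic definitions}
Let $M=\Z^n$ have basis $m_1,\dots,m_n$, and let $N$ be the dual lattice, with dual basis $e_1,\dots,e_n$. We identify $e_i$ with $x_i\partial/\partial x_i$ and view $\lambda$ as a skew form on $M$. Put $\lambda(m)=\lambda(m,\cdot)\in N_\C$. For the bracket of $\Pi_\lambda$ we have $x^{-m}\{x^m,\cdot\}=\lambda(m)$. Non-resonance means that $\lambda(m)\notin\C e$ for all $m\in M\setminus\{0\}$ and $e\in N$. Since $\langle m,\lambda(m)\rangle=0$, it forces $n\ge3$.

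\begin{lemma}\label{L:indep}
If $n\ge3$ and the $\lambda_{ij}$, $i<j$, are linearly independent over $\Q$, then $\lambda$ is non-resonant and its stabilizer in $\GL(M)$ is $\{\pm1\}$. If $n=3$, non-resonance implies linear independence.
\end{lemma}
\begin{proof}
If $\lambda(m)\in\C e$, choose $m'\in M\cap e^\perp$ independent of $m$. Then $\lambda(m,m')=0$ is a non-trivial rational relation. If $g$ fixes $\lambda$, independence gives $\wedge^2g=1$, so $g=\pm1$. When $n=3$ every rational relation has the form $\lambda(m,m')=0$ with $m,m'$ independent, and it places $\lambda(m)$ in the rational line $m^\perp\cap m'^\perp$.
\end{proof}

\subsection{Normal forms}
From now until the end of Section \ref{S:strata}, $\lambda$ is non-resonant. The next lemma is a variant of the normal form of Dufour and Wade \cite{DW}.

\begin{lemma}\label{L:normal}
Let $R$ be $\C[[x_1,\dots,x_n]]$, filtered by total degree, or $\C[x_1][[x_2,\dots,x_n]]$, filtered by the degree in $x_2,\dots,x_n$. A Poisson structure on $R$ which differs from $\Pi_\lambda$ by terms of positive degree is transformed into $\Pi_\lambda$ by an automorphism inducing the identity on the graded ring.
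\end{lemma}
\begin{proof}
For $u\in\bigwedge^\bullet N_\C$ we have $[\Pi_\lambda,x^mu]=\pm x^m\lambda(m)\wedge u$. By the Jacobi identity, the lowest part of the difference is a finite sum of polynomial bivector fields $x^mu\neq0$ with $m\ne0$ and $\lambda(m)\wedge u=0$. It suffices to write $u=\lambda(m)\wedge v$ with $x^mv$ polynomial, for the exponentials of such vector fields remove the difference degree by degree.

A field $x^mu$ is polynomial exactly when all entries of $m$ are at least $-1$ and $e_i$ divides $u$ whenever the $i$-th entry is $-1$. If no entry is negative, any $v$ will do. If only the $i$-th is, then $u$ is divisible by the independent vectors $\lambda(m)$ and $e_i$, and we take $v\in\C e_i$. If the $i$-th and $j$-th are, then $\lambda(m)$ lies in $(\C e_i+\C e_j)\cap m^\perp=\C(e_i-e_j)$, which is excluded.
\end{proof}

\begin{lemma}\label{L:primes}
Let $R$ be one of the two rings above or $\C[x_1^{\pm1}][[x_2,\dots,x_n]]$, with the Poisson structure $\Pi_\lambda$. Every Poisson prime ideal of height one is generated by one of the $x_i$.
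\end{lemma}
\begin{proof}
A Poisson prime $\mathfrak p\neq0$ containing no $x_i$ is stable under the derivations $x_i^{-1}\{x_i,\cdot\}=\lambda(m_i)$. These have distinct joint eigenvalues on distinct monomials. As $\mathfrak p$ is closed in the adic topology, it contains a monomial, a contradiction.
\end{proof}

\subsection{Vertices}
Let $(X,\Pi)$ be a projective Poisson manifold. A {\bf vertex} is a diagonal singularity whose type lies in the orbit $\GL(M)\lambda$. At a vertex $q$, Lemma \ref{L:normal} gives formal coordinates in which $\Pi$ is diagonal. Vertices are isolated among the points where the $1$-jet of $\Pi$ vanishes, so there are finitely many.

By Lemma \ref{L:primes}, the formal divisors $\{x_i=0\}$ are canonical. We call them the {\bf hyperplanes} at $q$, and we call the intersections of $n-1$ of them {\bf axes}. Thus $q$ carries canonical dual lattices $M_q,N_q$, with bases indexed by the hyperplanes, and a skew form on $M_q$, which we again denote by $\lambda$.

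\subsection{Strata of a divisor}
Let $D$ be an effective divisor on $X$. Let $X^\circ$ be the open set where $D$ is reduced and has normal crossings, not necessarily simple. Consider the pairs formed by a point of $X^\circ$ and an ordered tuple of $n-k$ distinct branches of $D$ through it, the {\bf marked} branches. They form a smooth variety. Let $Z^\circ$ be a connected component, and let $f\colon Z\to X$ be the normalization of the closure of its image in $\C(Z^\circ)$. We call $Z$ a {\bf $k$-stratum}. Note that $f^{-1}(X^\circ)=Z^\circ$. The extension $\C(Z)/\C(f(Z))$ is Galois, and its group permutes the marked branches and acts freely on $Z^\circ$.

Put $B_X=D$. Forgetting the last marked branch presents a $k$-stratum as the normalization of a reduced boundary component of a $(k+1)$-stratum. Iterated adjunction \cite[Section 4.1]{Kol} therefore gives an effective integral divisor $B_Z$ with
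\[
K_Z+B_Z=f^*(K_X+D).
\]
On $Z^\circ$ it is cut out by the unmarked branches.

\begin{thm}\label{T:cited}
Let $Z$ be a normal variety and $B$ an effective divisor with $K_Z+B$ Cartier.
\begin{enumerate}
\item {\rm\cite{Kaw}} If $S$ is a reduced component of $B$, then $(Z,B)$ is log canonical near $S$ if and only if the pair obtained by adjunction on the normalization of $S$ is log canonical.
\item {\rm\cite{Amb}, \cite[Theorem 9.1]{Fuj}} If $(Z,B)$ is log canonical, its log canonical centers are seminormal.
\item {\rm\cite[Theorem 1.1]{FS}} If $Z$ is projective, $K_Z+B\sim0$ and the non-klt locus is disconnected, then the dlt models of $(Z,B)$ are plt.
\item {\rm\cite[Theorem 2]{KX}} If $Z$ is projective, $K_Z+B\sim0$, the pair is log canonical and its dual complex $\Delta$ has dimension at least two, then $\pi_1(\Delta)$ has finite profinite completion.
\end{enumerate}
\end{thm}

\begin{lemma}\label{L:semi}
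Let $f\colon Z\to X$ be a stratum with $(Z,B_Z)$ log canonical, and let $W$ be the image of the germ of $Z$ at a point $o$. If $W$ is smooth outside $f(o)$, then $W$ is normal.
\end{lemma}
\begin{proof}
Apply (1) successively to the strata above $Z$, on \'etale neighborhoods of the images of $o$ which separate the branches. We find that $(X,D)$ is log canonical at $f(o)$. On an \'etale neighborhood of this point, $W$ is a log canonical center, so it is seminormal by (2). Its normalization is bijective, hence an isomorphism.
\end{proof}

\section{The graph of a Poisson structure}

In this section and the next, $(X,\Pi)$ is a projective Poisson manifold with a diagonal singularity of non-resonant type $\lambda$, and one of the following holds.
\begin{enumerate}
\item[(H1)] The $\lambda_{ij}$, $i<j$, are linearly independent over $\Q$.
\item[(H2)] There is a non-zero $\sigma\in H^0(X,-K_X)$ which is invariant under all local Hamiltonian vector fields.
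\end{enumerate}
If (H1) holds at one vertex, it holds at all of them. Under (H2), $\sigma$ is a constant multiple of $e_1\wedge\dots\wedge e_n$ in any coordinates in which $\Pi$ is diagonal, because the ratio commutes with all the $x_i$.

\subsection{Edges}
Fix a vertex $q$ and the axis $x_2=\dots=x_n=0$. As $\Pi$ vanishes along it, Hamiltonian vector fields act linearly on its conormal bundle.

\begin{prop}\label{P:edge}
There is an immersion $\nu\colon\PP^1\to X$ whose germ at $z=0$ is the axis. Its conormal bundle $\cN$ has line subbundles $\cL_2,\dots,\cL_n$, generated along the axis by $dx_2,\dots,dx_n$, such that for every local function $g$
\begin{equation}\label{E:weights}
\{g,\xi\}=\lambda_{1j}\,z\partial_z(\nu^*g)\,\xi\qquad(\xi\in\cL_j).
\end{equation}
\end{prop}

We call $\nu$ an {\bf edge}.

\begin{proof}[Proof under {\rm(H1)}]
The formal zero locus of $\Pi$ at $q$ is the union of the axes. So our axis is a branch of an algebraic curve, with normalization $\nu\colon C\to X$. Put $\cN=\ker(\nu^*\Omega^1_X\to\Omega^1_C)$.

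As in \cite[Section 5]{LP} we use the curl vector field $v_\Omega$ of a local volume form $\Omega$, for which $v_\Omega(g)$ is the divergence of $\{g,\cdot\}$. It preserves $\Pi$, and $v_{u\Omega}=v_\Omega-\{\log u,\cdot\}$. Hence these fields induce a global holomorphic vector field on $C$. At $q$, the standard volume form has curl $\sum\mu_je_j$, where $\mu_j=\sum_i\lambda_{ji}$. Since $\mu_1\ne0$, we get $C=\PP^1$, with a coordinate $z$ such that $z\partial_z=x_1\partial_{x_1}$ on the axis. The eigenvalues of $\{g,\cdot\}$ on $\cN$ are then the rational functions $\lambda_{1j}z\partial_z(\nu^*g)$. For general $g$ they are distinct, and the eigenlines define the $\cL_j$.

The map $\nu$ is immersive on $\C^*$. Otherwise $v_\Omega$ would vanish at some $\nu(z_0)$, and its flow would fix this point while moving $z_0$ in the finite fiber above it.

It remains to treat $q'=\nu(\infty)$, where $v_\Omega$ vanishes. Let $Q$ be the $\Q$-span of $\lambda_{12},\dots,\lambda_{1n}$. Then $\mu_1\in Q$, while $\mu_j\notin Q$ for $j\ge2$. The Lie derivative along $v_\Omega$ acts on $\cL_j$. By \eqref{E:weights}, this action depends only on the trivialization $\nu^*\Omega$ of $\nu^*K_X$, and it changes by $-\lambda_{1j}z\partial_z\log u$ when the trivialization is multiplied by $u$. Trivialize $\nu^*K_X$ and $\cL_j$ on the two standard charts of $\PP^1$. The action multiplies the two generators of $\cL_j$ by polynomials $b(z)$ and $b'(1/z)$, whose difference is a constant in $\Z\mu_1+\Z\lambda_{1j}$. So both are constant, and the eigenvalue of $v_\Omega$ on $\cL_j|_\infty$ lies in $\mu_j+Q$.

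Near $\infty$ we have $z^{-l}\cN\subset\bigoplus\cL_j\subset\cN$ for some $l$. Thus every eigenvalue of $v_\Omega$ on the hyperplane $\cN|_\infty\subset T^*_{q'}X$ differs from one of the preceding ones by an element of $\Z\mu_1$, and so lies outside $Q$. On the other hand, the cotangent space of the branch $\nu(\PP^1,\infty)$ is a subquotient of $\C[[1/z]]$, so all its eigenvalues lie in $\Z\mu_1$. It is therefore a quotient of the line $T^*_{q'}X/\cN|_\infty$, and the branch is smooth.
\end{proof}

\begin{proof}[Proof under {\rm(H2)}]
Let $D=\{\sigma=0\}$, and let $f\colon Z\to X$ be the $1$-stratum obtained by marking $x_2,\dots,x_n$. The iterated residue $\rho$ of $\sigma^{-1}$ is a $1$-form on $Z$ with divisor $-B_Z$, and it is a multiple of $dx_1/x_1$ on the axis. Hence $Z=\PP^1$, $B_Z=0+\infty$, and $z\partial_z=x_1\partial_{x_1}$. By Lemma \ref{L:semi} the branches of $f(Z)$ are smooth, so its normalization $C$ is immersed in $X$. The marked branches define line subbundles $\cL_j$ in the pull-back to $Z$ of the conormal bundle of $C$. They satisfy \eqref{E:weights}, since they do on the axis.

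We must show that $Z=C$. Otherwise the Galois group is generated by an involution $\iota$ exchanging $0$ and $\infty$. Let $z_0\in\C^*$ be a fixed point and $t$ a coordinate on $C$ at its image. Near $z_0$, the leading form of $\sigma$ along $C$ is $c\,\xi_2\cdots\xi_n$, where $\xi_j$ generates $\cL_j$ and $c$ is holomorphic. Up to a unit,
\[
\rho=\frac{dt}{c\,\det(\xi_2,\dots,\xi_n)} .
\]
Since $\rho$ is regular at $z_0$ and $dt$ has a simple zero there, the determinant vanishes to order at most one. Two lines exchanged by $\iota$ coincide at $z_0$, so $\iota$ exchanges only one pair, say $\cL_i$ and $\cL_j$. As $\iota$ reverses $z\partial_z$, equation \eqref{E:weights} gives $\lambda_{1,\iota(l)}=-\lambda_{1l}$ for all $l\geq2$. So $\lambda(m_1)\in\C(e_i-e_j)$, which is a resonance.
\end{proof}

\subsection{The other end of an edge}
Put $a_j=-\deg\cL_j$.

\begin{prop}\label{P:chart}
The formal neighborhood of an edge is covered by two charts $\C[z][[y_2,\dots,y_n]]$ and $\C[z'][[y'_2,\dots,y'_n]]$ in which $\Pi$ is diagonal. Up to units congruent to $1$ modulo $(y_2,\dots,y_n)$, we have $z'=z^{-1}$ and $y'_j=z^{-a_j}y_j$. In particular $\nu(\infty)$ is a vertex.
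\end{prop}
\begin{proof}
The ideal $I$ of $\PP^1$ in its formal neighborhood satisfies $\{I^a,I^b\}\subset I^{a+b}$, so $\operatorname{Sym}\cN$ is a sheaf of graded Poisson algebras. Each $\cL_j$ generates a Poisson ideal in it. Indeed, both assertions hold along the axis, and therefore everywhere.

Let $y_j$ generate $\cL_j$ over $z\ne\infty$, so that $y'_j=z^{-a_j}y_j$ generates it over $z\ne0$. These are prime elements of the symmetric algebras. Hence $\{y_i,y_j\}=c_{ij}y_iy_j$ and $\{y'_i,y'_j\}=c'_{ij}y'_iy'_j$, with $c_{ij}\in\C[z]$ and $c'_{ij}\in\C[1/z]$. By \eqref{E:weights}, $c_{ij}-c'_{ij}$ is constant. So $c_{ij}=c_{ij}(0)=\lambda_{ij}$, and the graded bracket is $\Pi_\lambda$ in the variables $z,y_2,\dots,y_n$.

We claim that $\cN=\bigoplus\cL_j$. The module $\Lambda\subset\bigoplus\C(z)y_j$ of sections of $\cN$ over $z\ne\infty$ is finitely generated and stable under the derivations $y_j^{-1}\{y_j,\cdot\}=\lambda(m_j)$, $j\ge2$. One of these has a non-zero component along $z\partial_z$, and so raises the order of any pole in $\C^*$. Thus $\Lambda\subset\bigoplus\C[z^{\pm1}]y_j$. The same derivations have distinct joint eigenvalues on distinct Laurent monomials, because $\lambda(m_j,m)=0$ for all $j\ge2$ means $\lambda(m)\in\C e_1$. So $\Lambda$ is spanned by monomials, and $\Lambda=\bigoplus\C[z]y_j$. The same argument applies to the other chart.

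Now Lemma \ref{L:normal} normalizes $\Pi$ on each chart. On the overlap, Lemma \ref{L:primes} shows that $y_j$ and $y_j'$ generate the same ideal.
\end{proof}

\subsection{Holonomy}
An edge from $q$ to $q'$ identifies $M_{q'}$ with $M_q$ by $m'_1=-m_1$ and $m'_j=m_j-a_jm_1$. This preserves $\lambda$. Dually,
\begin{equation}\label{E:wall}
e'_j=e_j\quad(j\ge2),\qquad e_1+e'_1+\sum_{j\ge2}a_je_j=0.
\end{equation}
This is the rule that defines the affine structure on the skeleton of a Calabi--Yau degeneration \cite{NXY}.

A {\bf marked vertex} is a vertex $q$ with an ordered tuple $\tau$ of $n-k$ hyperplanes. Markings are carried along the edges that lie in the marked hyperplanes. The connected components of the resulting finite graph are the {\bf $k$-faces}. Let $N_\tau\simeq\Z^k$ be the quotient of $N_q$ by the marked $e_i$. The loops of a face act on $N_\tau$, and their image $G\subset\GL(N_\tau)$ is the {\bf holonomy group} of the face.

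\begin{lemma}\label{L:hol}
The holonomy of a $2$-face is trivial. Under {\rm(H1)}, we have $G=1$ for $k<n$ and $G\subset\{\pm1\}$ for $k=n$.
\end{lemma}
\begin{proof}
A loop gives an automorphism $g$ of $M_q$ and $N_q$ which fixes $\lambda$ and the marked $e_i$. So the second assertion follows from Lemma \ref{L:indep}.

Let $k=2$, and let $M'$ and $N'$ be the images of $g-1$ on $M_q\otimes\Q$ and $N_q\otimes\Q$. They have the same dimension, $M'$ lies in the plane $\tau^\perp$, and $\lambda(M')\subset N'_\C$. Suppose that $g$ is not trivial on $N_\tau$. If $\dim M'=1$, then $\lambda$ is resonant. Otherwise $M'=\tau^\perp$, and some $m\in M'$ does not vanish on $N'$. Then $\lambda(m)$ lies in the rational line $N'_\C\cap m^\perp$, which is again a resonance.
\end{proof}

\subsection{The invariant divisor}
When $\lambda$ is degenerate, the hyperplanes are a priori only formal. We algebraize them by counting sections, following Hartshorne \cite{Har} and Bost \cite{Bost}. The graph supplies the multiplicity estimate that this method requires.

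\begin{prop}\label{P:divisor}
There is an effective Poisson divisor $D$ on $X$ given by $zy_2\cdots y_n=0$ in every chart of Proposition \ref{P:chart}. Under {\rm(H2)} we can take $K_X+D\sim0$.
\end{prop}
\begin{proof}
Under (H2) take $D=\{\sigma=0\}$. Assume (H1), mark one hyperplane at a vertex $q$, and consider the corresponding $(n-1)$-face. By Lemma \ref{L:hol}, all its lattices $N_\tau$ are identified with a single $\Z^{n-1}$. At each of its vertices the unmarked $e_i$ span a cone in $\R^{n-1}$. By \eqref{E:wall}, the cones at the two ends of an edge lie on opposite sides of a common wall.

Let $A$ be ample, and let $s\in H^0(X,A^d)$ have non-zero restriction to the marked hyperplane at $q$. By Proposition \ref{P:chart} the same holds at every vertex of the face. On the cone of each vertex put $\psi(w)=\min\langle m,w\rangle$, where $x^m$ runs through the monomials of this restriction. The function $\psi$ is non-negative, concave and piecewise linear. It does not change if $s$ or the coordinates are multiplied by units.

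Let $w$ be in the relative interior of the wall of an edge $\nu$, and let $\ell=\deg\nu^*A$. The parts of $s$ of lowest $w$-weight in the two charts differ by the factor $z^{-d\ell}$. So the two definitions of $\psi(w)$ agree. Take a monomial $x^m$ of this part in the first chart, and use $x^{m-d\ell m_1}$ in the second. For small $v$ with $\langle m_1,v\rangle>0$ we get
\begin{equation}\label{E:bend}
\psi(w+v)+\psi(w-v)-2\psi(w)\le d\ell\,\langle m_1,v\rangle .
\end{equation}

Choose a great circle in $\R^{n-1}$ which meets the interior of the cone of $q$, is transverse to the walls and avoids the faces of codimension two. Its arcs in the various cones, glued at the walls, form a finite covering $S$ of the circle. On $S$, the continuous function $\psi$ is piecewise of the form $\alpha\cos t+\beta\sin t$. Therefore $\int_S\psi\,dt=\int_S(\psi+\psi'')$ is the sum of the jumps of $\psi'$. These are non-positive inside the cones, and at the walls they are bounded by \eqref{E:bend}. Hence $\int_S\psi\,dt\le Cd$, with $C$ independent of $s$ and $d$.

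Since $\psi\ge0$, this integral is at least a fixed positive multiple of the multiplicity at $q$ of the restriction of $s$. So this multiplicity is $O(d)$, and the restrictions of sections of $A^d$ span a space of dimension $O(d^{n-1})$. For large $d$, some non-zero section therefore vanishes on the hyperplane. Thus the hyperplane is a formal branch of an irreducible hypersurface. This hypersurface is Poisson, its ideal being the contraction of a Poisson ideal.

Let $D$ be the reduced union of these hypersurfaces, over all vertices and hyperplanes. Lemma \ref{L:primes} shows that it has no further components in the charts.
\end{proof}

\section{The strata of the invariant divisor}\label{S:strata}

We now pass from the graph to the whole of $X$, one dimension at a time.

\subsection{Recognizing a toric boundary}
Say that a normal crossing divisor $B$, contained in the smooth locus of a projective variety, is {\bf of toric type} if the normalization of each component is toric, with toric boundary cut out by the other branches. The next lemma is in the spirit of \cite{BMSZ}, but does not assume that $B$ is anti-canonical.

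\begin{lemma}\label{L:toric}
Let $Y$ be a normal projective variety of dimension $k\ge2$. Let $B=\sum B_i$ be of toric type and equal to the support of an effective ample divisor $H$. Suppose given vectors $e_i\in\Z^k$ such that those of the $k$ branches through each zero-dimensional stratum form a basis, and $\sum(B_i\cdot C)e_i=0$ for each one-dimensional stratum $C$. Then $Y$ is a smooth toric variety with boundary $B$.
\end{lemma}
\begin{proof}
For $m$ in the dual lattice, $D_m=\sum\langle m,e_i\rangle B_i$ has degree zero on the one-dimensional strata, so it is numerically trivial on $B$. Hence $D_m\cdot H^{k-1}=D_m^2\cdot H^{k-2}=0$, and $D_m\equiv0$ by the Hodge index theorem.

The Albanese map of a resolution of $Y$ contracts the connected divisor $B$, whose components are rational. It is therefore constant, since otherwise we could pull back a divisor on $Y$ disjoint from $B$. So for some $r>0$ there are rational functions $\varphi_m$, multiplicative in $m$, with divisors $rD_m$. They define $\varphi\colon Y\setminus B\to(\C^*)^k$. At each point of $B$ some $\varphi_m$ tends to zero, so $\varphi$ is proper. As $Y\setminus B$ is affine, $\varphi$ is finite.

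The pull-back of the invariant volume form is a section of $K_Y+B$ which does not vanish at the zero-dimensional strata. By adjunction $K_Y+B$ is trivial on the normalization of each $B_i$, so the section has no zero on $B$. Since $H$ is ample, it has no zero divisor at all. By purity $\varphi$ is \'etale, so $Y\setminus B$ is a torus. The forms $d\log\varphi_m$ trivialize $\Omega^1_Y(\log B)$, so the invariant vector fields extend to $Y$.
\end{proof}

\subsection{Induction argument}
Let $D$ be as in Proposition \ref{P:divisor}. Each marked vertex is a point of a stratum of $D$.

\begin{prop}\label{P:induction}
Let $f\colon Z\to X$ be a $k$-stratum containing a marked vertex, with $1\le k\le n$. Then $f(Z)\subset X^\circ$, the variety $Z$ is smooth and toric with boundary $B_Z$, and its fixed points are marked vertices.
\end{prop}
\begin{proof}
For $k=1$ this follows from Propositions \ref{P:chart} and \ref{P:divisor}. Let $k\ge2$ and assume the result in lower dimensions.

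\smallskip\noindent{\it Step 1: the boundary.}
Let $B$ be the connected component of the support of $B_Z$ through the marked vertex. A component of $B$ through a marked vertex is the image of a $(k-1)$-stratum to which the induction hypothesis applies. Any component meeting it does so along toric boundary divisors, and so also contains a marked vertex. Thus $B$ lies in $Z^\circ$ and is of toric type. Its strata of dimensions zero and one form a $k$-face, with holonomy $G$. We construct an effective divisor $H$ with support $B$ and positive degree on every edge of the face. Such a divisor is ample on $B$.

If $k=2$, then $B$ is a cycle and $G=1$. We get vectors $e_i\in\Z^2$ with $e_{i-1}+e_{i+1}+a_ie_i=0$. By the strict triangle inequality, $\sum\|e_i\|B_i$ is positive on each edge. We take for $H$ a multiple of a nearby rational divisor.

Let $k\ge3$, and let $\Delta$ be the dual complex of $B$. No stratum of $B$ has monodromy permuting its branches, since a toric manifold has $\chi(\mathcal O)=1$ and so admits no free action of a non-trivial finite group. Along a component $B_i$, the relations \eqref{E:wall} are those of the fan of the total space of its normal bundle. This fan identifies the open star of $B_i$ in $\Delta$ with an open subset of the sphere $S^{k-1}$ of rays in $N_\tau\otimes\R$. The holonomy is therefore a surjection $\pi_1(\Delta)\to G$, and the associated covering $\widetilde\Delta$ has a $G$-equivariant local homeomorphism to $S^{k-1}$.

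The group $G$ is finite. Under (H1) this is Lemma \ref{L:hol}. Under (H2) we have $K_Z+B_Z\sim0$, and $B$ is a connected component of the non-klt locus. Its crossings prevent the pair from having a plt model, so by Theorem \ref{T:cited}(3) it is the whole non-klt locus. Thus $B_Z=B$, which holds for $k=2$ as well, and $(Z,B)$ is log canonical with dual complex $\Delta$. Since $G\subset\GL_k(\Z)$ is residually finite, it is finite by Theorem \ref{T:cited}(4).

Hence $\widetilde\Delta\to S^{k-1}$ is a covering, and so a homeomorphism. The cones form a complete fan, and $G$ acts freely on $S^{k-1}$. Give each edge a length equal to its degree with respect to an ample bundle on $X$. These lengths close up to a polygon around every two-dimensional stratum, which is a toric surface. As the sphere is simply connected, they are the edge lengths of a polytope $\{m:\langle m,e_i\rangle\ge-h_i\}$ with the given normal fan. Place its barycenter at the origin. Then the $h_i$ are positive, rational and $G$-invariant, and we take for $H$ a multiple of $\sum h_iB_i$.

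\smallskip\noindent{\it Step 2: a toric covering.}
Since $H|_H$ is ample, there is a birational morphism $Z\to Z'$ to a normal projective variety which is an isomorphism near $B$ and makes $H$ ample \cite[Theorem III.4.2]{Har}. The exceptional locus has finite image, and $Z'$ has finitely many singular points, because these sets miss $B$.

If $k=2$ put $Y=Z'$. If $k\ge3$, the Lefschetz theorem for smooth quasi-projective varieties \cite[II.1.2]{GM} gives $\pi_1(B)\simeq\pi_1(Z'_{\rm reg})$. So $\pi_1(B)\to\pi_1(\Delta)\to G$ defines a Galois covering $Y\to Z'$, \'etale over $Z'_{\rm reg}$. In both cases \eqref{E:wall} and Lemma \ref{L:toric} show that $Y$ is smooth and toric. Thus $Z'=Y/G$, where $G$ acts on the Lie algebra of the torus through $G\subset\GL(N_\tau)$.

\smallskip\noindent{\it Step 3: $Z=Z'$.}
Otherwise, as $Z'$ is $\Q$-factorial, a divisor $E\subset Z$ is contracted to the image of a point $o$ in the open torus of $Y$.

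Under (H2), $E$ has discrepancy zero, since $K_Z+B\sim0$. But $Z'$ is terminal. It is smooth if $k=2$. If $k\ge3$, every non-trivial element of $G$ is a real matrix without the eigenvalue $1$, so it has age $k/2>1$ and the Reid--Tai criterion applies.

Assume (H1). Normalizations of Poisson varieties are Poisson \cite{Kal}, so $\Pi$ induces a Poisson structure $\Pi_Z$ on $Z$. On $Y$ it is non-zero and tangent to the boundary, hence torus invariant. Choose exponential coordinates $u_1,\dots,u_k$ at $o$ in which $\{u_1,u_2\}=1$ and the other coordinates commute with $u_1$ and $u_2$. The stabilizer of $o$ acts by $\pm1$.

Near a general point of $E=\{s=0\}$, write $\Pi_Z=\partial_s\wedge v+\Pi'$ with $v$ and $\Pi'$ not involving $\partial_s$, and put $s=t^2$. On this double covering $u_a$ is a unit times $t^{w_a}$, with $w_a\ge1$. Setting $v_a=v(\log u_a)$, we find that $t^2\{u_a,u_b\}/u_au_b$ is holomorphic and that
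\[
\frac{t^2\{u_a,u_b\}}{u_au_b}=\frac12\,(w_av_b-w_bv_a)\qquad\text{on }t=0.
\]
For $(a,b)=(1,2)$ this forces $w_1=w_2=1$ and shows that the vectors $(w_1,v_1)$ and $(w_2,v_2)$ are independent. If $k=2$, then $G=1$ and the $w_a$ are even, a contradiction. If $k\ge3$, the same formula makes both vectors proportional to $(w_3,v_3)\ne0$, again a contradiction.

So $Z=Y/G$. As $H$ is ample on $Z$, we have $B_Z=B$ and $Z\setminus Z^\circ$ is finite.

\smallskip\noindent{\it Step 4: $G=1$ and $f$ is an immersion.}
Let $k\ge3$, and write $h\colon Y\to X$ for the composite map. We argue as in Schlessinger's rigidity theorem \cite{Sch}. Outside a finite set $h$ is an immersion, and the marked branches split its normal bundle into algebraic line bundles. These extend to $Y$, so they are trivial on a small punctured ball $U$ around any point. Since $H^1(U,\mathcal O)=0$, the inclusion $TY\to h^*TX$ has a left inverse on $U$, which extends by Hartogs' theorem. So $h$ is an immersion everywhere. Then $G$ acts freely on $Y$, and $G=1$.

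Let $k=2$, so that $Z=Y$, and let $o\in Z\setminus Z^\circ$. The image $W$ of the germ $(Z,o)$ is smooth outside $f(o)$, where it is the transverse intersection of all the branches of $D$. By Lemma \ref{L:semi} it is normal. Hence $W=(Z,o)/G'$, where $G'$ is the stabilizer of $o$ in the Galois group of the stratum. This group preserves $B$ and acts freely on the punctured germ. So it is a finite subgroup of $\GL_2(\Z)$ without reflections, and lies in $\mathrm{SL}_2(\Z)$. Therefore $W$ is smooth or Du Val, and its conormal sheaf in $X$ is free.

Outside $o$, the marked branches split the pull-back of this sheaf into line bundles. The splitting extends to $o$ by Hartogs' theorem. The group $G'$ permutes the summands faithfully, but acts trivially on the fiber at $o$. So $G'=1$, and $f$ is an immersion at $o$.

\smallskip\noindent{\it Step 5: normal crossings.}
Suppose that $o\in Z\setminus Z^\circ$. As above, the splitting of the conormal bundle extends across $o$. Choose coordinates $(u,y_1,\dots,y_{n-k})$ at $f(o)$ in which the image of $(Z,o)$ is $\{y=0\}$ and the $dy_j$ generate the summands. Near each point $(u,0)$ with $u\ne0$, the divisor $D$ consists of the marked branches, and the $j$-th one is a graph $y_j=\phi_j(u,(y_i)_{i\ne j})$ of order at least two in $y$.

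By Hartogs' theorem, the coefficients of $\phi_j$ as a power series in $y$ extend to $u=0$. The same holds for the quotient of an equation of $D$ by $\prod(y_j-\phi_j)$, and for the inverse of this quotient. Thus $D$ has normal crossings in the completed local ring at $f(o)$. This means that $f(o)\in X^\circ$, a contradiction. Hence $Z=Z^\circ$, and the induction is complete.
\end{proof}

\subsection{Proof of Theorem \ref{TA}}
By Lemma \ref{L:indep}, Theorem \ref{TA} is the case (H1) of the following statement.

\begin{thm}\label{T:main}
Let $(X,\Pi)$ be a projective Poisson manifold with a diagonal singularity $p$ of non-resonant type $\lambda$. If {\rm(H1)} or {\rm(H2)} holds, then $(X,\Pi)$ is toric, $p$ is a fixed point, and $\Pi=\Pi_\lambda$ in the toric chart at $p$.
\end{thm}
\begin{proof}
Proposition \ref{P:induction} with $k=n$ says that $X$ is toric with boundary $D$. Since $D$ is Poisson, $\Pi$ is a section of the trivial bundle $\bigwedge^2TX(-\log D)$, so it is invariant. The point $p$ lies on $n$ branches of $D$. The toric coordinates at $p$ define its hyperplanes, so the matrix of $\Pi$ in these coordinates is $\lambda$.
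\end{proof}

\section{Resonant singularities}

\subsection{Blowing up away from the singularity}
A resonance allows a Poisson blow-up with non-invariant center. Blow-ups of this kind are well known \cite{Pol}, \cite[Theorem 4.6]{Hard}, and they underlie the mutations of cluster varieties \cite{GHK}. We only need to perform them without touching the given singularity.

\begin{prop}\label{P:resonant}
If $\lambda$ is resonant, there is a projective Poisson manifold $(X,\Pi)$ with a diagonal singularity of type $\lambda$ such that $X$ is not a toric variety.
\end{prop}
\begin{proof}
Write $\lambda(m)=ce$ with $m,e$ primitive and $\langle m,e\rangle=0$. The last condition is automatic if $c\ne0$ and can be arranged if $c=0$. After changing the signs of $c$ and $e$, we may assume that $e$ is not in the positive orthant. Toric blow-ups of $\PP^n$ with centers outside $\C^n$ then produce a toric manifold $V\supset\C^n$ with a boundary divisor $E$ corresponding to $e$. After further toric blow-ups with centers in $E$, the character $x^m$ defines a morphism $E\to\PP^1$. Let $W_1,\dots,W_r$ be its fibers over distinct points of $\C^*$.

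These fibers are smooth and disjoint. They are covered by toric charts in which $h=x^m$ and an equation $s$ of $E$ are two of the coordinates. In such a chart
\[
\Pi_\lambda=c\,hs\,\partial_h\wedge\partial_s+s\partial_s\wedge v+\Pi',
\]
where $v$ and $\Pi'$ involve only the other coordinates. Each term lifts to the blow-up of $\{s=0,\ h=\text{const}\}$. So $\Pi_\lambda$ lifts to the blow-up $X$ of $V$ along $W_1,\dots,W_r$, and it is unchanged on $\C^n$.

Suppose that $X$ is toric. By Blanchard's lemma its torus acts on $V$, and it preserves each $W_i$. It is a maximal torus of $\operatorname{Aut}^0(V)$, hence conjugate to the standard one. So $r$ is at most the number of cones in the fan of $V$. For larger $r$, the manifold $X$ is not toric.
\end{proof}

\subsection{Proof of Theorem \ref{TB}}
Proposition \ref{P:resonant} shows that (1) implies (2). Conversely, let $\lambda$ be non-resonant. If it is invertible, then $\sigma=\Pi^{n/2}$ is a non-zero anti-canonical section invariant under Hamiltonian vector fields, so (H2) holds. If $n=3$, then (H1) holds by Lemma \ref{L:indep}. In both cases Theorem \ref{T:main} gives (1). \qed

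\begin{thebibliography}{99}

\bibitem{Amb} F. Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240} (2003).

\bibitem{Bost} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES \textbf{93} (2001).

\bibitem{BMSZ} M. Brown, J. McKernan, R. Svaldi and H. Zong, \emph{A geometric characterization of toric varieties}, Duke Math. J. \textbf{167} (2018).

\bibitem{DW} J.-P. Dufour and A. Wade, \emph{Formes normales de structures de Poisson ayant un $1$-jet nul en un point}, J. Geom. Phys. \textbf{26} (1998).

\bibitem{FS} S. Filipazzi and R. Svaldi, \emph{On the connectedness principle and dual complexes for generalized pairs}, Forum Math. Sigma \textbf{11} (2023).

\bibitem{Fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{GM} M. Goresky and R. MacPherson, \emph{Stratified Morse theory}, Springer, 1988.

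\bibitem{GHK} M. Gross, P. Hacking and S. Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015).

\bibitem{Hard} A. Harder, \emph{Mixed Hodge structures in log symplectic geometry}, arXiv:2005.11367.

\bibitem{Har} R. Hartshorne, \emph{Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem{Kal} D. Kaledin, \emph{Normalization of a Poisson algebra is Poisson}, Proc. Steklov Inst. Math. \textbf{264} (2009).

\bibitem{Kaw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007).

\bibitem{Kol} J. Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Univ. Press, 2013.

\bibitem{KX} J. Koll\'ar and C. Xu, \emph{The dual complex of Calabi--Yau pairs}, Invent. Math. \textbf{205} (2016).

\bibitem{LP} R. Lima and J. V. Pereira, \emph{A characterization of diagonal Poisson structures}, Bull. Lond. Math. Soc. \textbf{46} (2014), arXiv:1312.3596.

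\bibitem{Loh} P. Lohrmann, \emph{Sur la normalisation holomorphe de structures de Poisson \`a $1$-jet nul}, C. R. Math. Acad. Sci. Paris \textbf{340} (2005).

\bibitem{MPS} M. Matviichuk, B. Pym and T. Schedler, \emph{A local Torelli theorem for log symplectic manifolds}, arXiv:2010.08692.

\bibitem{NXY} J. Nicaise, C. Xu and T. Y. Yu, \emph{The non-archimedean SYZ fibration}, Compos. Math. \textbf{155} (2019).

\bibitem{Ok1} K. Okumura, \emph{SNC log symplectic structures on Fano products}, Canad. Math. Bull. \textbf{63} (2020).

\bibitem{Ok2} K. Okumura, \emph{A classification of SNC log symplectic structures on blow-up of projective spaces}, Lett. Math. Phys. \textbf{110} (2020).

\bibitem{Pol} A. Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997).

\bibitem{Ran} Z. Ran, \emph{A Bogomolov unobstructedness theorem for log-symplectic manifolds in general position}, arXiv:1705.08366.

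\bibitem{Sch} M. Schlessinger, \emph{Rigidity of quotient singularities}, Invent. Math. \textbf{14} (1971).

\end{thebibliography}

\end{document}
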